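\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\numberwithin{equation}{section}

\begin{document}

\title[Restricted digits beyond the square-root barrier]{Integers with
restricted digits in arithmetic progressions beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the integers with digits in a given set are equidistributed in
arithmetic progressions, uniformly in the residue class and on average over
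moduli up to $A^{1/2+\eta}$, where $A$ is the number of integers being
counted. This holds in every base and for every set of at least two digits,
and $\eta>0$ depends only on the number of digits allowed. The large sieve
reaches $A^{1/2-\varepsilon}$ when the dimension exceeds $\frac12$, but gives
far less for sparse sets. As an application, infinitely many integers written
with the digits $0$ and $1$ in base $b$ have at most $2\log_2b+2$ prime
factors. The bound of Dartyge and Mauduit grows linearly with $b$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS} proved that the integers up to
$x$ with digits in a prescribed set are evenly distributed in residue classes
for moduli as large as $\exp(c\sqrt{\log x})$. Sieve methods call for moduli
as large as a power of $x$, but only on average. Such estimates were obtained
by Dartyge and Mauduit \cite{DM1,DM2}, Konyagin \cite{Konyagin} and Col
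\cite{Col}. When few digits are missing the results are very strong. For
instance, Maynard \cite{Maynard} reaches the level $x^{50/77-\varepsilon}$ for
integers missing one decimal digit.

Much less is known when few digits are allowed. The natural counterpart of the
Bombieri--Vinogradov theorem would admit moduli up to the square root of the
number of integers counted. For the digits $0,1$ in base $b$ this is
$x^{1/(2\log_2b)}$, whereas the method of \cite{DM1} gives an exponent of
order $1/b$. In this paper we reach the square root, and pass it, for every
set of digits.

Fix a base $b\ge3$ and a set $\cD\subset\{0,1,\dots,b-1\}$ of $t\ge2$ digits.
Put
\[
 \delta=\frac{\log t}{\log b},\qquad g=\gcd\{d-d':d,d'\in\cD\}.
\]
Let $\cA$ be the set of positive integers whose digits in base $b$ all lie in
$\cD$. We write $A(x)$ for the number of elements of $\cA$ up to $x$, and
$A(x;q,a)$ for the number of those that are congruent to $a$ modulo $q$. Thus
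$A(x)\asymp x^\delta$ for large $x$. We begin with the application to almost
primes.

\begin{theorem}\label{thm:sieve}
Suppose that $g=1$ and that some digit in $\cD$ is coprime to $b$. For large
$x$ there are $\gg A(x)/\log x$ elements of $\cA$ up to $x$ that have at most
\[
 \left\lceil\frac2\delta+\frac27\right\rceil
\]
prime factors, counted with multiplicity.
\end{theorem}

For $\cD=\{0,1\}$ the bound is $\lceil2\log_2b+\frac27\rceil$. In particular,
infinitely many integers with decimal digits $0$ and $1$ have at most seven
prime factors. The bound in \cite{DM1} is of order $b$, for a reason explained
in Section \ref{sec:discussion}.

Theorem \ref{thm:sieve} rests on the following estimate, which is our main
result.

\begin{theorem}\label{thm:main}
There is $\eta>0$, depending only on $t$, and $c>0$, depending on $b$ and
$\cD$, such that
\[
 \sum_{\substack{q\le A(x)^{1/2+\eta}\\(q,bg)=1}}\max_{a\bmod q}
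 \left|A(x;q,a)-\frac{A(x)}q\right|\ll A(x)\exp(-c\sqrt{\log x}).
\]
\end{theorem}

To our knowledge even the exponent $\frac12-\varepsilon$ is new in this
generality. Our value of $\eta$ is explicit but very small, and for dense sets
of digits the results of \cite{DM2,Maynard} remain stronger. The coprimality
condition reflects the restrictions on the elements of $\cA$ modulo $b$ and
modulo $g$.

Write $e(\theta)=e^{2\pi i\theta}$, and define
\[
 f(\theta)=\frac1t\bigg|\sum_{d\in\cD}e(d\theta)\bigg|,\qquad
 F_L(\theta)=\prod_{0\le i<L}f(b^i\theta).
\]
Then $F_L$ is the absolute value of the normalized exponential sum over
strings of $L$ digits. Moduli of moderate size are easy to treat, so Theorem
\ref{thm:main} reduces to a bound for $F_L$ at Farey fractions. A star
restricts a sum to reduced residues.

\begin{proposition}\label{prop:main}
There is $\eta_0>0$, depending only on $t$, and $c>0$, depending on $b$ and
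$\cD$, such that
\[
 \sum_{r\le R}\ \sumstar_{h\bmod r}F_L(h/r)\ll R^{1-c}
\]
whenever $1\le R\le t^{(1/2+\eta_0)L}$.
\end{proposition}

Theorem \ref{thm:main} also bounds the least element of $\cA$ in a
progression.

\begin{corollary}\label{cor:least}
Let $Q$ be large and put $x=Q^{(2-\eta)/\delta}$. For all but
$O(Q\exp(-c\sqrt{\log Q}))$ of the moduli $q\le Q$ coprime to $bg$, we have
\[
 A(x;q,a)=\frac{A(x)}q\Big(1+O\big(\exp(-c\sqrt{\log Q})\big)\Big)
 \qquad\text{for every }a.
\]
\end{corollary}

We prove this in Section \ref{sec:ER}, where we compare it with what is known
about random subset sums.

The proof of Proposition \ref{prop:main} starts by turning a sum over moduli
into a sum over the divisors of a difference of two integers. The same
exchange begins Hooley's treatment of the Barban--Davenport--Halberstam
theorem \cite{Hooley} and the asymptotic large sieve of Conrey, Iwaniec and
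Soundararajan \cite{CIS}. The closest use of it that we know is by Eberhard
and Varj\'u \cite{EV}, who determined the total variation mixing time of the
Chung--Diaconis--Graham process for almost all moduli.

This exchange bounds the average over Farey fractions of any non-negative
trigonometric polynomial with non-negative coefficients, almost regardless of
its degree. We therefore look for such a polynomial which lies above $F_L$ and
has a small constant term. Splitting the digits into two halves gives the
constant term $t^{-L/2}$, which corresponds to the square root. We improve on
this in two ways. If the numbers $f(b^i\theta)$ vary, there is an exponential
gain in the inequality between the arithmetic and geometric means. If they do
not, the orbit of $\theta$ is biased, and a high power of a lacunary sum
detects the bias cheaply.

Throughout, implied constants and positive constants $c$ may depend on $b$ and
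$\cD$, and $c$ may change from one occurrence to the next.

\section{Lemmas}

Call a trigonometric polynomial $H(\theta)=\sum_k\widehat H(k)e(k\theta)$
\emph{admissible} if $H(\theta)\ge0$ for all $\theta$ and $\widehat H(k)\ge0$
for all $k$. Products and positive linear combinations of admissible
polynomials are admissible. For a finite set $S$ of non-negative integers put
\[
 F_S(\theta)=\prod_{i\in S}f(b^i\theta).
\]
Then $F_S^2$ is admissible and $F_S(0)=1$. Since expansions in base $b$ are
unique,
\begin{equation}\label{eq:parseval}
 \int_0^1F_S(\theta)^2\,d\theta=t^{-|S|}.
\end{equation}

\begin{lemma}\label{lem:divisor}
Let $H$ be admissible of degree at most $X$, and let $\cQ$ be a finite set of
positive integers. For every $\varepsilon>0$,
\[
 \sum_{r\in\cQ}\frac1r\sum_{h\bmod r}H(h/r)
 \le|\cQ|\,\widehat H(0)+O_\varepsilon\big(X^\varepsilon H(0)\big).
\]
\end{lemma}

\begin{proof}
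By orthogonality the left side equals
$\sum_k\widehat H(k)\,\#\{r\in\cQ:r\mid k\}$. The term $k=0$ gives
$|\cQ|\widehat H(0)$. Any other $k$ that occurs has
$O_\varepsilon(X^\varepsilon)$ divisors, and the coefficients are non-negative
with sum $H(0)$.
\end{proof}

The next lemma is a form of the classical moment inequality for lacunary
series (see Rudin \cite{Rudin}). We give the usual proof by Riesz products.

\begin{lemma}\label{lem:moment}
Let $w(\theta)=\sum_{k\ge1}c_k\cos(2\pi k\theta)$ be a finite sum with
$c_k\ge0$ and $\sum c_k=1$. Let $U$ be a set of $N$ non-negative integers, and
put $T(\theta)=N^{-1}\sum_{i\in U}w(b^i\theta)$. For every integer $m\ge1$,
the polynomial $T^{2m}$ is admissible, and
\[
 \int_0^1T(\theta)^{2m}\,d\theta\le2(m/N)^m.
\]
\end{lemma}

\begin{proof}
Admissibility holds because $T$ is real and has non-negative coefficients. Let
$Z(\theta)=\sum_{i\in U}\cos(2\pi b^i\theta)$, so that
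$NT(\theta)=\sum_kc_kZ(k\theta)$. For real $a$ and $|y|\le1$ we have
$e^{ay}\le\cosh a+y\sinh a$. Using first the convexity of the exponential and
then this inequality, we get
\[
 \int_0^1e^{aNT}\le\int_0^1e^{aZ}
 \le\int_0^1\prod_{i\in U}\big(\cosh a+\cos(2\pi b^i\theta)\sinh a\big)\,d\theta
 =(\cosh a)^N\le e^{Na^2/2}.
\]
The equality holds because no non-empty signed sum of distinct powers of $b$
vanishes. For $a>0$ and real $y$ we have $y^{2m}\le(2m/ea)^{2m}e^{a|y|}$.
Taking $a^2=2m/N$ gives $\int_0^1(NT)^{2m}\le2(2mN/e)^m$, which suffices.
\end{proof}

The remaining two lemmas concern points where $F_n$ is exceptionally large.
For $\gamma>0$ let
\[
 \cE_n(\gamma)=\{\theta\in[0,1):F_n(\theta)\ge e^{-\gamma n}\}.
\]
We shall use that $f\le1$, with equality only at the multiples of $1/g$.

\begin{lemma}\label{lem:cover}
For each $\kappa>0$ there is $\gamma\in(0,1]$ with the following property. If
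$e^{\kappa n}\le Y\le b^n$, then $\cE_n(\gamma)$ can be covered by
$O_\kappa(Y^{1/7})$ intervals of length $1/Y$.
\end{lemma}

\begin{proof}
Put $K=28$ and $M=\lfloor\log Y/(K\log b)\rfloor$, so that $KM\le n$. We may
assume that $n$ is large, and then $M\ge\kappa n/(2K\log b)$. Divide
$\mathbb R/\mathbb Z$ into the cells $[kb^{-K},(k+1)b^{-K})$. Call a cell
\emph{critical} if its closure contains a multiple of $1/g$. As $g<b$, there
are at most $2b$ critical cells. On all other cells $f\le e^{-u}$ for some
$u=u(b,\cD)>0$.

Let $\theta\in\cE_n(\gamma)$. At most $\gamma n/u$ of the points
$b^{Kj}\theta$ with $0\le j<M$ lie in non-critical cells. We choose $\gamma$
so small that $\gamma n/u\le M/K$. The number of possible sequences of cells
containing these points is then at most
\[
 2^M(2b)^M(b^K)^{M/K}=(4b^2)^M\le b^{4M}\le Y^{1/7}.
\]
Each sequence determines the first $KM$ digits of $\theta$, and so confines
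$\theta$ to an interval of length $b^{-KM}\le b^K/Y$.
\end{proof}

The last lemma is the standard estimate for small denominators, of the kind
used in \cite{EMS}.

\begin{lemma}\label{lem:small}
If $r>1$ and $(r,bgh)=1$, then $F_L(h/r)\ll\exp(-cL/\log r)$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ denote the distance to the nearest integer. We have
$\|gb^ih/r\|\ge1/r$ for all $i$, and $\|b\beta\|=b\|\beta\|$ whenever
$\|\beta\|<1/(2b)$. Hence any $\lceil\log_br\rceil+1$ consecutive values of
$i$ include one with $\|gb^ih/r\|\ge1/(2b)$. For such an $i$, the factor
$f(b^ih/r)$ is at most a constant less than $1$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

Set
\[
 C=\lceil64\log(10t^2)\rceil,\qquad J=t^{2C+1},\qquad\eta_0=\frac1{4CJ}.
\]
These numbers depend only on $t$. Our task is to construct the following
majorant.

\begin{lemma}\label{lem:majorant}
Let $0<\gamma\le1$, and let $n$ be a sufficiently large multiple of $8CJ$.
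There is an admissible polynomial $H$ of degree at most $b^{2n}$ such that
$F_n(\theta)\le H(\theta)$ for all $\theta\in[0,1)\setminus\cE_n(\gamma)$, and
\[
 H(0)\ll e^{-\gamma n/(2J)},\qquad
 \widehat H(0)\ll t^{-(1/2+\eta_0)n}e^{-\gamma n/(2J)}.
\]
\end{lemma}

Fix $\theta\notin\cE_n(\gamma)$. We may assume that $F_n(\theta)>0$, and we
write
\[
 F_n(\theta)=e^{-\alpha n},\qquad f_i=f(b^i\theta),\qquad y_i=f_i^2.
\]
Thus $\alpha>\gamma$. At least one of the two halves $[0,n/2)$ and $[n/2,n)$
of the set of indices, say $I$, satisfies
\begin{equation}\label{eq:half}
 F_I(\theta)^2\ge e^{-\alpha n}.
\end{equation}
Let $U$ consist of the first $N=n/4$ indices of the other half, and note that
$N$ is even. We distinguish two cases according to the size of the variance
\[
 V=\frac1N\sum_{i\in U}y_i^2-\bigg(\frac1N\sum_{i\in U}y_i\bigg)^2.
\]

\subsection{The case of large variance}
Suppose that $V>1/(8t^2)$. For a partition $\cP$ of $\{0,\dots,n-1\}$ into
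pairs, put
\[
 G_{\cP}(\theta)=\prod_{\{i,j\}\in\cP}\frac{f(b^i\theta)^2+f(b^j\theta)^2}2.
\]
This is an average of polynomials $F_S^2$ with $|S|=n/2$. Fix a pairing of the
complement of $U$, and let $G_U$ be the average of $G_{\cP}$ over all ways of
completing it by a pairing of $U$. Then $G_U$ is admissible, and
\eqref{eq:parseval} gives
\begin{equation}\label{eq:GU}
 G_U(0)=1,\qquad\widehat{G_U}(0)=t^{-n/2}.
\end{equation}

Since $0\le f_i,f_j\le1$, we have $|y_i-y_j|\le2|f_i-f_j|$ and
\[
 f_if_j=\frac{f_i^2+f_j^2}2-\frac{(f_i-f_j)^2}2
 \le\frac{f_i^2+f_j^2}2\exp\bigg(-\frac{(y_i-y_j)^2}8\bigg).
\]
Therefore
\[
 G_{\cP}(\theta)\ge F_n(\theta)
 \exp\bigg(\frac18\sum_{\substack{\{i,j\}\in\cP\\i,j\in U}}(y_i-y_j)^2\bigg).
\]
The sum has $N/2$ terms, and the mean of $(y_i-y_j)^2$ over distinct
$i,j\in U$ is $2VN/(N-1)$. The mean of the exponent over the pairings of $U$
is thus at least $NV/8>n/(256t^2)$. By convexity,
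\begin{equation}\label{eq:caseA}
 F_n(\theta)\le e^{-n/(256t^2)}G_U(\theta).
\end{equation}

\subsection{The case of small variance}
Suppose now that $V\le1/(8t^2)$. For $j=1,2$ define
\[
 \mu_j=\int_0^1f^{2j},\qquad w_j=\frac{f^{2j}-\mu_j}{1-\mu_j},\qquad
 T_j(\theta)=\frac1N\sum_{i\in U}w_j(b^i\theta).
\]
Each $w_j$ is as in Lemma \ref{lem:moment} and has degree less than $2b$. We
have $\mu_2\le\mu_1=1/t\le\frac12$. Counting only the trivial solutions of
$d_1+d_2=d_3+d_4$ in $\cD$ gives
\[
 \mu_2\ge\frac{2t^2-t}{t^4}\ge\frac3{2t^2}.
\]

Put $\tau=1/(10t^2)$. We claim that $|T_j(\theta)|\ge\tau$ for at least one
$j$. If the mean of the $y_i$ over $U$ differs from $1/t$ by at least
$1/(10t)$, this holds for $j=1$. Otherwise
\[
 \frac1N\sum_{i\in U}y_i^2\le\Big(\frac{11}{10t}\Big)^2+\frac1{8t^2}
 <\mu_2-\tau,
\]
and it holds for $j=2$. Fix such a $j$.

A better bound is available when $\alpha$ is small. Indeed
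\[
 1-T_j(\theta)\le\frac2N\sum_{i\in U}(1-f_i^{2j})
 \le\frac8N\sum_{i\in U}\log\frac1{f_i}\le32\alpha.
\]
If $64\alpha\le1$, it follows that
$T_j(\theta)\ge e^{-64\alpha}\ge\tau^{64\alpha}$. If $64\alpha>1$, then
$|T_j(\theta)|\ge\tau\ge\tau^{64\alpha}$. In both cases
\begin{equation}\label{eq:Tlower}
 |T_j(\theta)|\ge e^{-C\alpha}.
\end{equation}

Cut $I$ into $J$ consecutive blocks of equal length. Remove a block on which
the product of the $f_i$ is smallest, and call the remaining set $S$. By
\eqref{eq:half},
\begin{equation}\label{eq:Slower}
 F_S(\theta)^2\ge e^{-(1-1/J)\alpha n}.
\end{equation}
Let $m=\eta_0n$. This is an integer, $2Cm=n/(2J)$, and $|S|=n/2-2Cm$. The
polynomial
\[
 G_{S,U,j}=F_S^2\,T_j^{2m}
\]
is admissible and equals $1$ at the origin. By \eqref{eq:Tlower} and
\eqref{eq:Slower}, its value at $\theta$ is at least
$e^{-(1-1/(2J))\alpha n}$. Since $\alpha>\gamma$, we obtain
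\begin{equation}\label{eq:caseB}
 F_n(\theta)\le e^{-\gamma n/(2J)}G_{S,U,j}(\theta).
\end{equation}

It remains to estimate the constant term. If $I$ is the lower half, then
$F_S^2$ has degree less than $b^{n/2}$, and every frequency of $T_j^{2m}$ is
divisible by $b^{n/2}$. If $I$ is the upper half, then every frequency of
$F_S^2$ is divisible by $b^{n/2}$. In that case $U=[0,n/4)$, so $T_j^{2m}$ has
degree at most $4mb^{n/4}$, which is less than $b^{n/2}$ for large $n$. Either
way, the constant term of the product is the product of the constant terms. As
$m/N\le1/J$, equation \eqref{eq:parseval} and Lemma \ref{lem:moment} give
\begin{equation}\label{eq:GS}
 \widehat{G_{S,U,j}}(0)\le2\,t^{-n/2+2Cm}J^{-m}=2\,t^{-(1/2+\eta_0)n}.
\end{equation}

\subsection{The majorant}
As $\theta$ varies, there are only two choices for $U$ and $4J$ choices for
$(S,U,j)$. Summing over all of them, we define
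\[
 H=e^{-n/(256t^2)}\sum_UG_U+e^{-\gamma n/(2J)}\sum_{S,U,j}G_{S,U,j}.
\]
This polynomial is admissible, and its degree is at most
$(4m+1)b^n\le b^{2n}$ for large $n$. By \eqref{eq:caseA} and \eqref{eq:caseB},
it majorizes $F_n$ outside $\cE_n(\gamma)$. The bounds for $H(0)$ and
$\widehat H(0)$ follow from \eqref{eq:GU} and \eqref{eq:GS}, because
\[
 \eta_0\log t+\frac{\gamma}{2J}\le\frac1J\le\frac1{256t^2}.
\]
This proves Lemma \ref{lem:majorant}. \qed

\medskip
For fixed $\gamma$ we may apply Lemma \ref{lem:divisor} to $H$, with
$\varepsilon$ small in terms of $\gamma$, $J$ and $b$. The result is that
\begin{equation}\label{eq:Haverage}
 \sum_{r\in\cQ}\frac1r\sum_{h\bmod r}H(h/r)\ll e^{-\gamma n/(4J)}
 \qquad\text{whenever }|\cQ|\ll t^{(1/2+\eta_0)n}.
\end{equation}
The size of the moduli in $\cQ$ plays no part here.

\subsection{Conclusion of the proof of Proposition \ref{prop:main}}
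We may assume that $R$ is large. Let $n$ be the largest multiple of $8CJ$ with
$t^{(1/2+\eta_0)n}\le R$. Then $R\asymp t^{(1/2+\eta_0)n}$. Also $n\le L$, so
that $F_L\le F_n$. Put
\[
 Y=t^{\frac74(\frac12+\eta_0)n}\asymp R^{7/4}.
\]
We have $e^{n/2}\le Y\le b^n$, and we take $\gamma$ from Lemma \ref{lem:cover}
with $\kappa=\frac12$.

Distinct reduced fractions with denominators at most $R$ are at least $R^{-2}$
apart. The number of them in $\cE_n(\gamma)$ is therefore
\[
 \ll Y^{1/7}(R^2/Y+1)\ll R^{1/2}.
\]
At these fractions we use $F_n\le1$, and at the others we use $F_n\le H$. By
\eqref{eq:Haverage},
\[
 \sum_{r\le R}\ \sumstar_{h\bmod r}F_L(h/r)
 \ll R^{1/2}+R\sum_{r\le R}\frac1r\sum_{h\bmod r}H(h/r)
 \ll R^{1/2}+Re^{-\gamma n/(4J)}\ll R^{1-c}.\qed
\]

\section{Proof of Theorem \ref{thm:main}}

We first treat complete sets of strings. Let
\[
 \cA_L=\bigg\{\sum_{0\le i<L}d_ib^i:d_i\in\cD\bigg\},
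\]
let $A_L(q,a)$ be the number of its elements congruent to $a$ modulo $q$, and
put
\[
 E_L(Q)=\sum_{\substack{q\le Q\\(q,bg)=1}}\max_{a\bmod q}
 \left|A_L(q,a)-\frac{t^L}q\right|.
\]
We claim that
\begin{equation}\label{eq:complete}
 E_L(Q)\ll t^L\exp(-c\sqrt L)\qquad\text{for }Q\le t^{(1/2+\eta_0)L}.
\end{equation}
Detecting the congruence with additive characters gives
\[
 \left|A_L(q,a)-\frac{t^L}q\right|
 \le\frac{t^L}q\sum_{\substack{r\mid q\\r>1}}\ \sumstar_{h\bmod r}F_L(h/r),
\]
and hence
\[
 E_L(Q)\ll Lt^L\sum_{\substack{1<r\le Q\\(r,bg)=1}}\frac1r\
 \sumstar_{h\bmod r}F_L(h/r).
\]
Let $R_0=\exp(c_0\sqrt L)$. By Lemma \ref{lem:small}, the terms with
$r\le R_0$ contribute $O(R_0\exp(-c\sqrt L/c_0))$ to the last sum. This is
$O(R_0^{-1})$ if $c_0$ is a small enough constant. By Proposition
\ref{prop:main} and a dyadic decomposition, the other terms contribute
$O(R_0^{-c})$. This proves \eqref{eq:complete}.

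Now take $\eta=\eta_0/2$ and $Q=A(x)^{1/2+\eta}$. We may assume that $x$ is a
large integer, with $L$ digits say, so that $A(x)\asymp t^L$. Classify the
elements of $\cA$ with fewer than $L$ digits by their length and leading
digit. Classify those with $L$ digits that are less than $x$ by the position
and value of the first digit at which they differ from $x$. Together with $x$
itself, if it lies in $\cA$, this expresses $\cA\cap[1,x]$ as a disjoint union
of $O(L)$ translates of sets $\cA_j$ with $0\le j<L$. The sum in the theorem
is therefore $O(L\max_{j<L}E_j(Q))$.

Let $L_0=\lceil(1-\eta)L\rceil$. Since
$(\frac12+2\eta)(1-\eta)>\frac12+\eta$, we have $Q\le t^{(1/2+\eta_0)L_0}$.
Thus \eqref{eq:complete} gives $E_j(Q)\ll t^L\exp(-c\sqrt L)$ for
$L_0\le j\le L$. If $j<L_0$, then $\cA_{L_0}$ contains a translate of $\cA_j$,
so that $\max_aA_j(q,a)\le\max_aA_{L_0}(q,a)$. It follows that
\[
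 E_j(Q)\le E_{L_0}(Q)+2t^{L_0}(1+\log Q)\ll Lt^{(1-\eta)L}.
\]
As $L\asymp\log x$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:sieve}}

We use Richert's weighted sieve \cite{Richert} in the following standard form;
see \cite[Chapter 5]{Greaves} or \cite[Chapter 25]{FI}. For a finite set $\cC$
of integers, $\cC_q$ denotes the subset of multiples of $q$.

\begin{lemma}\label{lem:richert}
Fix an integer $s\ge2$ and a positive number $\Lambda<s+1-\log4/\log3$. Let
$Q$ be large, and let $\cC$ be a set of $X$ positive integers, each coprime to
$b$ and at most $Q^\Lambda$. Suppose that for every $B>0$,
\[
 \sum_{\substack{q\le Q\\(q,b)=1}}\left||\cC_q|-\frac Xq\right|
 +\sum_{Q^{1/4}\le p\le Q}|\cC_{p^2}|\ll_B\frac X{(\log Q)^B}.
\]
Then $\gg X/\log Q$ elements of $\cC$ have at most $s$ prime factors, counted
with multiplicity.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
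Choose $d\in\cD$ coprime to $b$, and choose $L$ with $b^{L+1}\le x<b^{L+2}$.
Take
\[
 \cC=d+b\cA_L,\qquad X=t^L\asymp A(x),\qquad Q=t^{L/2},\qquad
 s=\left\lceil\frac2\delta+\frac27\right\rceil.
\]
The elements of $\cC$ lie in $\cA\cap[1,x]$, are coprime to $b$, and are less
than $bQ^{2/\delta}$. Since $\log4/\log3-1<0.27$, we may take
$\Lambda=2/\delta+1/100$. The first sum in Lemma \ref{lem:richert} is at most
$E_L(Q)$, so it is small enough by \eqref{eq:complete}.

The moduli in the second sum go beyond the range of \eqref{eq:complete}, but
there are few of them. Let $n$ be the largest multiple of $8CJ$ not exceeding
$L$. For $Q^{1/4}\le p\le Q$ we have $p\nmid b$, and so
\[
 |\cC_{p^2}|\le\frac X{p^2}\sum_{h\bmod p^2}F_n(h/p^2).
\]
The number $Y=p^{3/2}$ satisfies $e^{n/8}\le Y\le b^n$. Take $\gamma$ from
Lemma \ref{lem:cover} with $\kappa=\frac18$. The number of $h$ with
$h/p^2\in\cE_n(\gamma)$ is then $\ll Y^{1/7}p^2/Y=p^{5/7}$. For the other $h$
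we use Lemma \ref{lem:majorant}, and we apply \eqref{eq:Haverage} to the set
of moduli $p^2$, which has $O(t^{n/2})$ elements. This gives
\[
 \sum_{Q^{1/4}\le p\le Q}|\cC_{p^2}|
 \ll X\sum_{p\ge Q^{1/4}}p^{-9/7}+Xe^{-\gamma n/(4J)}\ll XQ^{-c}.
\]
The theorem now follows from Lemma \ref{lem:richert}.
\end{proof}

\section{Discussion of the large sieve approach}\label{sec:discussion}

We indicate here why the usual argument loses so much for sparse sets of
digits. Nothing in this section is needed for the proofs.

To handle denominators of size $R$, one must bound the sum in Proposition
\ref{prop:main} by less than $R$. The large sieve gives
\[
 \sum_{r\le R}\ \sumstar_{h\bmod r}F_n(h/r)^2\le(R^2+b^n)t^{-n}.
\]
The right side is smallest when $b^n\asymp R^2$, and it is then of order
$R^{2-2\delta}$. This suffices only if $\delta>\frac12$. Lemma
\ref{lem:divisor} gives instead the bound
$R^2t^{-n}+O_\varepsilon(Rb^{\varepsilon n})$, which allows $n$ to be taken
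much larger.

For smaller $\delta$ one can apply H\"older's inequality to $\ell$ blocks of
$n$ digits, still with $b^n\asymp R^2$. This leads to the requirement that
$\int_0^1F_n^\ell$ be less than $1/R$. Take $\cD=\{0,1\}$ and $\ell$ even.
Since $f^\ell$ has non-negative Fourier coefficients,
\[
 \int_0^1F_n^\ell\ge\bigg(\int_0^1f^\ell\bigg)^n,\qquad
 \int_0^1f^\ell=2^{-\ell}\binom{\ell}{\ell/2}\asymp\ell^{-1/2}.
\]
One therefore needs $\ell\gg b$ blocks, which confines $R$ to $x^{O(1/b)}$. A
sieve with this level produces a bound of order $b$ for the number of prime
factors.

\section{Corollary \ref{cor:least} and the Erd\H{o}s--R\'enyi theorem}
\label{sec:ER}

\begin{proof}[Proof of Corollary \ref{cor:least}]
We have $A(x)\asymp Q^{2-\eta}$ and $(2-\eta)(\frac12+\eta)>1$, so Theorem
\ref{thm:main} covers all $q\le Q$ coprime to $bg$. Write its bound as
$O(A(x)\Delta^2)$, where $\Delta=\exp(-c\sqrt{\log Q})$. A modulus for which
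some class has relative error greater than $\Delta$ contributes at least
$A(x)\Delta/Q$ to the sum. Hence there are $O(Q\Delta)$ such moduli.
\end{proof}

Erd\H{o}s and R\'enyi \cite{ER} showed by a second moment argument that, for
any fixed $\varepsilon>0$, the subset sums of $(2+\varepsilon)\log_2q$ random
residues modulo $q$ are likely to represent all classes asymptotically equally
often. When $\cD=\{0,1\}$, the set $\cA_L$ consists of the subset sums of
\[
 1,\ b,\ b^2,\ \dots,\ b^{L-1}.
\]
The proof above, applied to \eqref{eq:complete}, shows that these particular
residues have the same property for almost all $q\le Q$ coprime to $b$,
already for $L=\lceil(2-\eta)\log_2Q\rceil$. Here $\eta$ is an absolute
constant.

For random residues, Erd\H{o}s and Hall \cite{EH} lowered the constant $2$ to
$1$. The result of Eberhard and Varj\'u \cite{EV} gives the constant $1$ for
the powers of $b$ and almost all $q$, but in total variation, which allows
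exceptional residue classes. These facts suggest that Theorem \ref{thm:main}
should hold for moduli up to $A(x)^{1-\varepsilon}$. We have not proved this.

\end{document}
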